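\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Affine limits of harmonic maps and hyperbolicity of tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loeb's affine renormalization theorem for harmonic functions is extended to harmonic maps into open subsets of $\R^n$ whose ends lie near cones containing no line. The cones need not be convex when the source is a plane domain. We then characterize the Kobayashi hyperbolic tubes in $\C^2$ whose base lies in a half-plane or has finitely many complementary path components. If the boundary is continuous, the only obstruction is a line that meets the base and lies in its closure. A finiteness hypothesis is needed: there is a nonconstant entire harmonic map of the plane whose range has no line in its closure.

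\medskip
\noindent{\bf Mathematics subject classification} 32Q45, 32A07, 31B05.

\noindent{\bf Keywords} Harmonic map, renormalization, tube domain, hyperbolicity.
\end{abstract}

\section{\bf Introduction}

The main result of J.-J. Loeb's paper \cite{L} is the following harmonic form of Zalcman's lemma \cite{Z}. It grew out of a theorem of Berteloot and Duval \cite{BD} on entire functions without zeros.

\begin{theorem}[Loeb]\label{loeb}
Let $f_k$ be harmonic functions on a domain $U\subset\R^m$, and suppose that $|f_k'(p)|/\cosh f_k(p)\to\infty$ at some point $p$. After extraction, there are positive numbers $a_k\to0$ and points $b_k\to p$ such that $f_k(a_kx+b_k)$ converges locally uniformly to a nonconstant affine function.
\end{theorem}

For maps into $\R^n$, Loeb obtains a limit in which some coordinates may be identically $\pm\infty$ \cite[Proposition 5]{L}. Such a limit has left the target, which limits its use in the study of the tube $T_\omega=\omega+i\R^n$ over a domain $\omega\subset\R^n$. One would like a finite affine limit. The next observation shows that this requires a hypothesis on the target.

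\begin{proposition}\label{example}
Let $g(x+iy)=(x,e^x\cos y)$. No sequence $g(A_kz+B_k)$ with $A_k>0$ converges to a nonconstant affine map.
\end{proposition}

Indeed, convergence of the first coordinate makes $A_k$ and $\re B_k$ converge. By periodicity the limit has the form $g(Az+B)$, which is affine only if $A=0$. The range of $g$ has an end with two opposite asymptotic directions. We shall see that, for maps of a plane domain, excluding such ends is enough.

Let us recall what is known about tubes in $\C^2$. For a base contained in a half-plane, a criterion of hyperbolicity was proposed in \cite[Th\'eor\`eme 6]{L}, but Isaev \cite{I1} found counterexamples. Jarnicki and Pflug \cite[Theorem 13.6.6]{JP} extracted from Loeb's proof a sufficient condition, called (J-P). Isaev \cite{I2} showed that its affine variant, which is necessary, is not sufficient. He left open the problem of closing the gap, and asked whether (J-P) is necessary. For a base whose convex hull is $\R^2$, there are a sufficient condition of Loeb \cite[Corollaire 4]{L} and classes of examples due to Huckleberry and Isaev \cite{HI}; the absence of a general description is pointed out in \cite{I2}. On the side of Picard's theorem, Llorente \cite{Ll}, extending work of Lewis \cite{Le}, proved that the range of a nonconstant harmonic map $\R^2\to\R^2$ has two opposite asymptotic directions.

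The paper is arranged as follows.

In the first part we prove the renormalization theorem for maps, with all coordinates finite (Theorem \ref{main}). Theorem \ref{loeb} is the case of the target $\R$. Loeb's sufficient condition follows, as does Llorente's theorem for every target dimension.

In the second part we give a necessary and sufficient condition for the hyperbolicity of a tube in $\C^2$ whose base lies in a half-plane or has finitely many complementary path components (Theorem \ref{criterion}). For a continuous boundary it says simply that no line meeting $\omega$ lies in $\overline\omega$. Isaev's question has a positive answer for such boundaries and a negative one in general. It is natural to hope that the criterion by lines holds for all smoothly bounded bases. This is false, and Theorems \ref{lines} and \ref{sharp} determine exactly which finite unions of path-connected sets in the complement guarantee it. We do not obtain a criterion for arbitrary bases with infinitely many complementary components.

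An appendix contains the estimate of harmonic measure used in the second part.

\section{\bf Renormalization of harmonic maps}

\begin{notation}
We fix $m\ge2$ and a domain $U\subset\R^m$. The ball of centre $0$ and radius $r$ in $\R^m$ is $B_r$, and $|f'|$ is the Euclidean norm of the Jacobian matrix of $f$. Convergence of maps is locally uniform. A \emph{cone} is a nonempty closed set invariant under positive dilations; it need not be convex.
\end{notation}

\begin{definition}
A cone $\Gamma$ is \emph{admissible} if $\Gamma\cap(-\Gamma)=\{0\}$ and, when $m\ge3$, $\Gamma$ is convex.

Let $\omega\subset\R^n$ be open and $\Lambda:\R^n\to\R^q$ linear. The pair $(\omega,\Lambda)$ is \emph{admissible} if there are $R_0>0$ and admissible cones $\Gamma_1,\dots,\Gamma_N$ such that, for each component $W$ of $\omega\cap\{|w|>R_0\}$, the set $\Lambda(W)$ lies within distance $R_0$ of one of the $\Gamma_j$. When $\Lambda$ is the identity we say that $\omega$ has \emph{admissible ends}.
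\end{definition}

Any larger $R_0$ serves as well. Once $R_0$ is chosen, we put $K=\{|w|\le R_0+1\}$, and we fix a smooth function $\chi:\R^n\to[0,1]$ equal to $0$ near $\{|w|\le R_0\}$ and to $1$ outside $K$.

We start from the usual selection lemma, with one change: only points mapped into $K$ are allowed to compete. This is what keeps the renormalized maps from escaping to infinity.

\begin{lemma}\label{select}
Let $f$ be of class $C^1$ near the ball $|x-p|\le s$, and suppose that
\[
\lambda=\max\{(s-|x-p|)\,|f'(x)| : |x-p|\le s,\ f(x)\in K\}>0 .
\]
There are $0<a\le s/\lambda$ and $b$ with $|b-p|<s$ such that $g(x)=f(ax+b)$ is defined on $B_{\lambda/2}$ and satisfies there
\begin{equation}\label{norm}
g(0)\in K,\qquad |g'(0)|=1,\qquad |g'|\le2\ \text{ on } g^{-1}(K).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ realize the maximum and put $a=1/|f'(b)|$, so that $s-|b-p|=a\lambda$. For $x\in B_{\lambda/2}$ we have $s-|ax+b-p|\ge a\lambda/2$. Hence $|f'(ax+b)|\le2/a$ whenever $f(ax+b)\in K$.
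\end{proof}

\begin{definition}
A sequence of harmonic maps $g_k:B_{r_k}\to\omega$ is \emph{normalized} if $r_k\to\infty$ and each $g_k$ satisfies \eqref{norm}.
\end{definition}

Here is our main theorem.

\begin{theorem}\label{main}
Let $\omega\subset\R^n$ be an open set with admissible ends, let $f_k:U\to\omega$ be harmonic, and let $p\in U$. The following are equivalent.

1. After extraction, there are points $p_k\to p$ such that
\[
\frac{|f_k'(p_k)|}{1+|f_k(p_k)|}\longrightarrow\infty .
\]

2. After extraction, there are positive numbers $a_k\to0$ and points $b_k\to p$ such that $f_k(a_kx+b_k)$ converges to a nonconstant affine map $\R^m\to\overline\omega$.
\end{theorem}

The target $\R$ has admissible ends and $1+|t|\le2\cosh t$, so Theorem \ref{loeb} is a special case. It will not be used in the proof.

\begin{corollary}\label{entire}
If $f:\R^m\to\omega$ is harmonic and nonconstant, and $\omega$ has admissible ends, then some sequence $f(A_kx+B_k)$ with $A_k>0$ converges to a nonconstant affine map.
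\end{corollary}

\begin{proof}[Proof of the corollary]
Apply the theorem at $0$ to $f(x_0+kx)$, where $f'(x_0)\ne0$.
\end{proof}

The proof of the theorem consists in splitting a map into harmonic pieces, one for each cone, and estimating each piece separately. We first treat a single cone. For $m=2$ the argument is in the spirit of the Wiman--Valiron method \cite{H}.

\begin{lemma}\label{cone}
For each admissible cone $\Gamma\subset\R^q$ there is a constant $C$ such that
\[
\sup_{B_r}|h|\le C\,(d+|h(0)|)
\]
whenever $h:B_{2r}\to\R^q$ is harmonic and stays within distance $d>0$ of $\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma$ is convex, there is a linear form $\ell$ with $\ell(w)\ge|w|$ on $\Gamma$. Then $\ell(h)+(1+\|\ell\|)d$ is a harmonic majorant of $|h|$, and Harnack's inequality gives the result.

Now let $m=2$, and suppose the estimate false. After scaling, there are maps $h_k$, harmonic near the closed unit disc and within distance $1$ of $\Gamma$, with $|h_k(0)|\le1$ and $\sup_{B_{1/2}}|h_k|\to\infty$. Write $h_k=h_k(0)+\re G_k$, with $G_k$ holomorphic, $\C^q$-valued, and $G_k(0)=0$. Choose $A_k\to\infty$ so slowly that $2^{-A_k}\sup_{B_{1/2}}|G_k|\to\infty$. Let $z_k$ maximize $(1-|z|)^{A_k}|G_k(z)|$ on the unit disc. Then $|G_k(z_k)|\to\infty$. Put
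\[
\rho_k=\frac{1-|z_k|}{A_k},\qquad \xi_k=\frac{z_k}{\rho_k},\qquad
H_k(\zeta)=\frac{G_k(z_k+\rho_k\zeta)}{|G_k(z_k)|}.
\]
For $|\zeta|<A_k$, maximality gives
\[
|H_k(\zeta)|\le\Bigl(1-\frac{t_k(\zeta)}{A_k}\Bigr)^{-A_k},
\qquad t_k(\zeta)=|\xi_k+\zeta|-|\xi_k|\le|\zeta| .
\]
So a subsequence converges to an entire map $H$ with $|H(0)|=1$ and $\re H(\C)\subset\Gamma$. After a further extraction, there are two cases.

If $\xi_k\to\xi\in\C$, then $H(-\xi)=0$, because $H_k(-\xi_k)=0$. Let $c\zeta^\nu$, with $c\in\C^q\setminus\{0\}$ and $\nu\geq1$, be the first term of the Taylor series of $H(\zeta-\xi)$. Since $\Gamma$ is a cone, $\re(c\zeta^\nu)\in\Gamma$ for all $\zeta$.

If $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to\sigma$, then $t_k(\zeta)\to\re(\bar\sigma\zeta)$. Thus $|H(\zeta)|\le|e^{\bar\sigma\zeta}|$, and $H=ce^{\bar\sigma\zeta}$ with $c\neq0$ by Liouville's theorem.

In both cases $\re(c\tau)\in\Gamma$ for every $\tau\in\C\setminus\{0\}$. Replacing $\tau$ by $-\tau$, we contradict $\Gamma\cap(-\Gamma)=\{0\}$.
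\end{proof}

The next lemma plays the part of the bound on $\Delta\log\cosh g$ in \cite{L}, an argument adapted there from \cite{BD}. The use of auxiliary functions with disjoint supports is familiar from potential-theoretic proofs of Picard's theorem such as \cite{Le}.

\begin{lemma}\label{split}
Let $(\omega,\Lambda)$ be admissible. Let $g$ be harmonic near $\overline B_{2r}$, with values in $\omega$, and suppose that $|g'|\le M$ on $A=B_{2r}\cap g^{-1}(K)$. Put $\theta=\operatorname{vol}A/\operatorname{vol}B_{2r}$. Then
\[
\sup_{B_r}|\Lambda g|\le C\bigl(1+|g(0)|+M^2r^2\theta^{1/m}\bigr),
\]
where $C$ does not depend on $g$, $r$ or $M$.
\end{lemma}

\begin{proof}
Assign each component of $\omega\cap\{|w|>R_0\}$ to one cone $\Gamma_j$ as in the definition. Let $\Phi_j=\chi\Lambda$ on the components assigned to $\Gamma_j$, and $\Phi_j=0$ on the rest of $\omega$. This map is smooth on $\omega$ and stays within distance $R_0$ of $\Gamma_j$. Its second derivatives are bounded and vanish outside $K$. Since $g$ is harmonic,
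\[
|\Delta(\Phi_j\circ g)|=\Bigl|\sum_i\Phi_j''(g)(\partial_ig,\partial_ig)\Bigr|\le CM^2\,\mathbf 1_A .
\]
Write $\Phi_j\circ g=h_j+N_j$ on $B_{2r}$, where $h_j$ is harmonic and $N_j$ is a Green potential. The Green function of $B_{2r}$ has norm at most $Cr$ in $L^{m/(m-1)}$, uniformly in its pole. H\"older's inequality therefore gives $|N_j|\le\beta:=CM^2r^2\theta^{1/m}$.

Thus $h_j$ stays within distance $R_0+\beta$ of $\Gamma_j$, and $|h_j(0)|\le\|\Lambda\||g(0)|+\beta$. Lemma \ref{cone} bounds $h_j$ on $B_r$. It remains to add these estimates, since $\Lambda-\sum_j\Phi_j=(1-\chi)\Lambda$ is bounded.
\end{proof}

\begin{proposition}\label{affine}
If $(\omega,\Lambda)$ is admissible and $g_k$ is normalized, then a subsequence of $\Lambda g_k$ converges to an affine map.
\end{proposition}

\begin{proof}
By Lemma \ref{split} with $\theta\le1$, a subsequence converges to a harmonic map $P$ with $|P(x)|\le C(1+|x|^2)$. So $P$ is a polynomial map, of degree $\nu\le2$. Suppose $\nu=2$. Let $\theta(r)$ be the proportion of $B_{2r}$ on which $|P|\le1+\max_K|\Lambda|$. This set contains $B_{2r}\cap g_k^{-1}(K)$ for large $k$, so
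\[
\sup_{B_r}|P|\le C\bigl(1+r^2\theta(r)^{1/m}\bigr).
\]
But $r^{-2}P(rx)$ tends to the quadratic part of $P$, which vanishes only on a null set. Hence $\theta(r)\to0$ and $\sup_{B_r}|P|=o(r^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To see that 2 implies 1, take $p_k=b_k$. Conversely, let $Q_k$ be the quotient in 1 and put $s_k=Q_k^{-1/2}$. Let $M_k$ be the supremum of $|f_k'(x)|$ over the points with $|x-p_k|<2s_k$ and $f_k(x)\in K$, or $0$ if there are none. Lemma \ref{split} and Cauchy's estimate give
\[
s_k|f_k'(p_k)|\le C\bigl(1+|f_k(p_k)|+M_k^2s_k^2\bigr).
\]
Hence $Q_k^{1/2}\le C(1+M_k^2s_k^2)$, and $M_ks_k\to\infty$. Apply Lemma \ref{select} on the ball $|x-p_k|\le3s_k$, where $\lambda\ge M_ks_k$. It yields a normalized sequence $f_k(a_kx+b_k)$ with $a_k\to0$ and $b_k\to p$. By Proposition \ref{affine} a subsequence has an affine limit, whose derivative has norm $1$.
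\end{proof}

\subsection{A normality criterion}

An \emph{asymptotic direction} of $\omega$ is a limit of $w_k/|w_k|$ with $w_k\in\omega$ and $|w_k|\to\infty$.

\begin{corollary}\label{landau}
Suppose that $\omega$ has admissible ends and that $\overline\omega$ contains no line. Then there is $C$ such that
\[
|f'(0)|\le C\,(1+|f(0)|)
\]
for all harmonic maps $f:B_1\to\omega$. For $m=2$, this applies to every open set $\omega\subset\R^n$ without two opposite asymptotic directions.
\end{corollary}

\begin{proof}
If the inequality fails, Theorem \ref{main} produces a line in $\overline\omega$. For the last assertion, the asymptotic directions form a compact set. A small closed neighbourhood of it in the sphere still contains no opposite points, and the cone over this neighbourhood contains all points of $\omega$ of large norm. A line in $\overline\omega$ would give two opposite directions.
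\end{proof}

In particular entire harmonic maps into such a set are constant. For $m=n=2$ this is Llorente's theorem. If the second alternative of \cite[Corollaire 4]{L} fails, then $\omega\subset\R^2$ misses four half-lines pointing in the four coordinate directions, so it has admissible ends. That corollary is therefore contained in Corollary \ref{landau}.

\subsection{The hypotheses on the cones}

The map of Proposition \ref{example} takes its values in $\{|w_2|<2e^{w_1}\}$, whose two ends lie in a half-strip and a half-plane. So the condition $\Gamma\cap(-\Gamma)=\{0\}$ cannot be dropped, even for convex cones.

Nor can convexity be dropped when $m\ge3$. Let $\xi_1,\xi_2,\xi_3$ be unit vectors of $\R^2$ with sum zero, and write $x'=(x_1,x_2)$. The harmonic map
\[
g(x)=e^{x_3}\bigl(e^{i\xi_1\cdot x'},e^{i\xi_2\cdot x'},e^{i\xi_3\cdot x'}\bigr)\in\C^3=\R^6
\]
takes its values in the cone $\Gamma=\{|w_1|=|w_2|=|w_3|,\ w_1w_2w_3\in[0,\infty)\}$. This cone meets $-\Gamma$ only at $0$, so it contains no affine line. Hence $g$ has no nonconstant affine renormalization.

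\section{\bf Application to the geometry of tubes}

From now on $m=2$ and $z=x+iy$. We use the standard fact that $T_\omega$ fails to be Kobayashi hyperbolic if and only if there are harmonic maps $f_k:B_1\to\omega$ with
\begin{equation}\label{nonhyp}
f_k(0)\to w^0\in\omega,\qquad |f_k'(0)|\to\infty ;
\end{equation}
see \cite[Proposition 4 and appendix]{L} or \cite[Theorem 13.6.2]{JP}. Corollary \ref{landau} thus shows that \emph{a tube in $\C^n$ whose base has no two opposite asymptotic directions is hyperbolic}. In $\C^2$ much more can be said. Let $\omega$ be a domain in $\R^2$.

\begin{definition}
A line $L$ is a \emph{limit line} of $\omega$ if, in some affine coordinates with $L=\{w_2=0\}$, there is for every $R>0$ a complex polynomial $P$ such that
\[
|\re P(z)|\le1/R\quad\text{and}\quad(\re z,\re P(z))\in\omega\qquad\text{for }|z|\le R .
\]
The domain has \emph{continuous boundary} if near each boundary point it is, in suitable affine coordinates, the strict epigraph of a continuous function.
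\end{definition}

Every line in $\omega$ is a limit line, and every limit line lies in $\overline\omega$. Lemma \ref{graph} below shows that the choice of coordinates is immaterial.

\begin{theorem}\label{criterion}
Suppose that one of the following holds.

(a) $\omega$ lies in a half-plane.

(b) $\R^2\setminus\omega$ is the union of a bounded set and finitely many path-connected sets.

(c) Some finite union of path-connected subsets of $\R^2\setminus\omega$ has convex hull $\R^2$.

\noindent Then $T_\omega$ is hyperbolic if and only if no limit line of $\omega$ meets $\omega$.
\end{theorem}

\begin{theorem}\label{lines}
Suppose that the convex hull of some finite union of path-connected subsets of $\R^2\setminus\omega$ contains a line. If no line contained in $\overline\omega$ meets $\omega$, then $T_\omega$ is hyperbolic. The converse holds if $\omega$ has continuous boundary.
\end{theorem}

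\begin{corollary}\label{smooth}
Let $\omega$ have continuous boundary, and suppose that it lies in a half-plane or that its complement has finitely many components. Then $T_\omega$ is hyperbolic if and only if no line contained in $\overline\omega$ meets $\omega$.
\end{corollary}

For example, the tube over $\{w_2>h(w_1)\}$, with $h$ continuous, is hyperbolic if and only if $h$ has no affine majorant. Sufficient conditions for these domains were given in \cite{HI}.

We first relate limit lines to renormalization. Let $\LL$ be the set of entire harmonic maps which are limits of harmonic maps $B_{r_k}\to\omega$ with $r_k\to\infty$. It is stable under the substitutions $z\mapsto Az+B$ and, by a diagonal argument, under limits.

\begin{lemma}\label{graph}
1. If $(x,v)\in\LL$ and $T>0$, then $(x,v_T)\in\LL$, where $v_T(z)=\frac1T\int_0^Tv(z+it)\,dt$.

2. If $\omega\ne\R^2$ and $\LL$ contains a nonconstant affine map, the image of this map is a limit line.
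\end{lemma}

\begin{proof}
Let $(u_k,v_k)$ be maps into $\omega$ converging to $(x,v)$. Let $U_k$ be holomorphic, with real part $u_k$ and with $U_k(0)$ real. Then $U_k\to z$. By Rouch\'e's theorem, $U_k$ has on any given disc, for large $k$, a holomorphic right inverse $\varphi_k$, and $\varphi_k\to z$. The maps $(x,v_k\circ\varphi_k)$ take values in the open set $\omega$. Approximating by Taylor polynomials, we find on any closed disc a polynomial $P$ with $\re P$ arbitrarily close to $v$ and $(x,\re P)$ taking values in $\omega$.

The mean of $\re P$ over a vertical segment is one of its values on that segment, along which $x$ is constant. So $(x,(\re P)_T)$ also takes values in $\omega$, on a disc of radius smaller by $T$. This proves 1.

In 2 the affine map has rank one, since otherwise Brouwer's theorem would give $\omega=\R^2$. In any coordinates in which its image is $\{w_2=0\}$, a substitution $z\mapsto Az+B$ turns it into $(x,0)$. The first paragraph then provides the polynomials.
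\end{proof}

The next lemma is Loeb's argument for \cite[Th\'eor\`eme 6]{L}, with the whole limiting disc retained in the conclusion.

\begin{lemma}\label{half}
If $\omega$ lies in a half-plane and $T_\omega$ is not hyperbolic, then some limit line meets $\omega$.
\end{lemma}

\begin{proof}
We may assume $\omega\subset\{w_1>0\}$. Take $f_k=(u_k,v_k)$ as in \eqref{nonhyp}. By Harnack's inequality the $u_k'$ are uniformly bounded on $B_{1/2}$, so $|v_k'(0)|\to\infty$. Renormalize $v_k$ at $0$ by Theorem \ref{main}, with target $\R$. Under the same substitutions $u_k$ tends to the constant $w^0_1$. By Lemma \ref{graph}, the vertical line through $w^0$ is a limit line.
\end{proof}

To go further we must show that a curve in the complement of $\omega$ behaves as if it filled its convex hull. Say that a sequence of maps $h_k:B_{r_k}\to\R^2$, with $r_k\to\infty$, \emph{eventually omits} a set $Y$ if, for every $r$ and every compact $Y'\subset Y$, we have $h_k(B_r)\cap Y'=\emptyset$ for large $k$. The following is a form, for tubes, of the pseudoconcavity of the degeneracy set of the Kobayashi distance \cite{AS}.

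\begin{lemma}\label{omit}
Let $h_k:B_{r_k}\to\R^2$ be harmonic, with $r_k\to\infty$ and $|h_k'(0)|=1$.

1. Let $N$ be open. If for every $r$ the supremum $\epsilon_k$ of $|h_k'|$ on $B_r\cap h_k^{-1}(N)$ tends to $0$, then $h_k$ eventually omits $N$.

2. If $h_k$ eventually omits a path-connected set $Y$, it eventually omits the interior of $\conv Y$.
\end{lemma}

\begin{proof}
1. Let $N'\subset N$ be compact, and suppose that $h_k(z)\in N'$ for some $z\in B_r$. Once $r\epsilon_k$ is less than the distance from $N'$ to the complement of $N$, the image of the segment $[z,0]$ cannot leave $N$. Then $1=|h_k'(0)|\le\epsilon_k$, which is false for large $k$.

2. For a point of the interior of $\conv Y$, take $Y'$, $N$ and $C$ from Lemma \ref{cap} of the appendix. Given $r$ and $r'$, the map $h_k$ omits $Y'$ on $B_{r+r'}$ for large $k$. Hence $|h_k'|\le C/r'$ on $B_r\cap h_k^{-1}(N)$. Since $r'$ is arbitrary, part 1 applies to $N$. We conclude by compactness.
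\end{proof}

The main step is the following.

\begin{proposition}\label{key}
Let $X=X_1\cup\dots\cup X_s$, where the $X_i$ are nonempty path-connected subsets of $\R^2\setminus\omega$. Suppose that $\conv X$ contains a line and that $T_\omega$ is not hyperbolic. Then $\overline\omega$ contains a line. If $\conv X=\R^2$, then $\omega$ has a limit line.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of half-lines.} Let $C_i$ be the closure of $\conv X_i$, and let $S$ be the compact set of unit vectors which direct a half-line in some $C_i$. A linear form that is negative on $S$ is bounded above on each $C_i$, hence constant on the line in $\conv X$. If $0\notin\conv S$, such forms would fill a nonempty open set, which is absurd. So $0\in\conv S$. By Carath\'eodory's theorem, $S$ contains either two opposite vectors, or three vectors dividing the circle into arcs of length less than $\pi$.

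For each of these two or three vectors, choose a half-line in that direction as follows. If the corresponding $C_i$ has interior, take it in the interior of $\conv X_i$. Otherwise $X_i$ is an interval of a line, and we take it in $X_i$. Let $\omega_0$ be the complement of these half-lines.

With three half-lines, the ends of $\omega_0$ lie within bounded distance of sectors of angle less than $\pi$; we put $\Lambda=\mathrm{id}$. With two, we choose coordinates in which they are
\[
\{w_1=c_+,\ w_2\ge t_+\}\quad\text{and}\quad\{w_1=c_-,\ w_2\le t_-\},
\]
and put $\Lambda(w)=w_1$. Then $w_1$ is bounded below on one end and above on the other. In both cases $(\omega_0,\Lambda)$ is admissible.

Take $f_k$ and $w^0$ as in \eqref{nonhyp}. Choose $R_0$, for the pair $(\omega_0,\Lambda)$, so large that the disc $K_0=\{|w|\le R_0\}$ contains $w^0$ and meets every $X_i$. Lemma \ref{select} with $p=0$ and $s=1/2$ gives a normalized sequence $g_k=(u_k,v_k)$ with values in $\omega$. By Lemma \ref{omit}, it eventually omits the half-lines.

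\medskip
\emph{Step 2: a second concentration of the derivative.} Suppose that, along a subsequence, there are bounded points $z_k$ such that $g_k(z_k)$ converges and $\mu_k=|g_k'(z_k)|\to\infty$. Put $h_k(z)=g_k(z_k+z/\mu_k)$. Then $|h_k'(0)|=1$, and $|h_k'|\le2/\mu_k$ on $h_k^{-1}(K)$. By Lemma \ref{omit}, $h_k$ eventually omits $K_0$. It thus eventually omits the path-connected set $K_0\cup X$, and hence the interior $V$ of its convex hull. Note that $V$ contains a line.

Let $G$ be the union of all open sets eventually omitted by $h_k$. It is itself eventually omitted. It contains $V$ and $\R^2\setminus\overline\omega$, but not $\lim h_k(0)$. In particular this case cannot occur if $\conv X=\R^2$. By Lemma \ref{omit} again, the components of $G$ are convex. The one containing $V$ is therefore a half-plane or a strip. Its boundary contains a line, which misses $G$ and so lies in $\overline\omega$.

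The proposition is proved in this case. From now on we may assume that
\begin{equation}\label{nobubble}
\limsup_{k\to\infty}\ \sup\{|g_k'(z)| : |z|\le r,\ |g_k(z)|\le R\}<\infty\qquad\text{for all }r,R,
\end{equation}
and we shall find a limit line.

\medskip
\emph{Step 3: the $g_k$ are locally bounded.} On each component $W$ of $\omega_0\setminus K_0$ there is a linear form $\ell_W$ such that $\ell_W-|w_1|$ is bounded below. Define $\psi=\chi\ell_W+C_1$ on each $W$, and $\psi=C_1$ on $\omega_0\cap K_0$. For $C_1$ large, $\psi$ is a smooth function on $\omega_0$ with $\psi\ge|w_1|$. Its second derivatives are bounded and vanish outside $K$. By \eqref{norm}, there is a constant $C_0\geq0$ with $\Delta(\psi\circ g_k)\le C_0$ on $g_k^{-1}(\omega_0)$.

Let $\eta(t)\ge|t|$ be smooth and equal to $|t|$ for $|t|\ge1$. Let $C_2$ be the supremum of $\psi(w)+\eta(w_2)$ on $K\cap\omega_0$. Fix $r$, and then
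\[
c>5\bigl(C_2+(C_0+1)r^2\bigr).
\]
By \eqref{nobubble} we can choose $\epsilon\in(0,1)$ so that, for large $k$, we have $\epsilon\,\Delta(\eta\circ v_k)\le1$ at the points of $B_{2r}$ where $|u_k|\le c$. Indeed this Laplacian equals $\eta''(v_k)|v_k'|^2$, and it vanishes where $|v_k|>1$. Put
\[
\Psi(w)=\min\bigl(c,\ \psi(w)+\epsilon\eta(w_2)\bigr),\qquad R=c+c/\epsilon .
\]
Then $\Psi=c$ where $|w|>R$, so $\Psi$ extends continuously to $\omega_0\cup\{|w|>R\}$. For large $k$ this open set contains $g_k(B_{2r})$.

Consider on $B_{2r}$ the nonnegative function
\[
F_k=\Psi\circ g_k+\tfrac14(C_0+1)(4r^2-|z|^2).
\]
It is superharmonic. Where $\Psi\circ g_k<c$, its Laplacian is at most $0$. At the other points $\Psi\circ g_k$ attains its maximum, and the mean value inequality is clear. Also $F_k(0)<c/5$.

Suppose that $|g_k|>R$ at some point of $B_r$. Since $|g_k|$ is subharmonic, the component of $\{|g_k|>R\}\cap B_{2r}$ containing that point meets every circle $|z|=t$ with $r\le t<2r$. On this component $F_k\ge c$. Beurling's estimate \eqref{beurling}, applied to $(1-F_k/c)^+$, gives
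\[
1-\frac{F_k(0)}{c}\le\frac4\pi\arctan\frac1{\sqrt2}<\frac45,
\]
a contradiction. Hence $|g_k|\le R$ on $B_r$ for large $k$.

After extraction, $g_k$ therefore converges to a nonconstant map $g=(u,v)\in\LL$. Moreover $g_k(B_r)\subset\omega_0$ for each $r$ and large $k$. Decreasing the radii $r_k$, we may apply Proposition \ref{affine} to $(\omega_0,\Lambda)$. It shows that $\Lambda g$ is affine.

\medskip
\emph{Step 4: an affine element of $\LL$.} By Lemma \ref{graph}, it suffices to find a nonconstant affine map in $\LL$. With three half-lines, $g$ is one. With two, we know that $u$ is affine. If $u$ is constant, apply Corollary \ref{entire} to $v$. Otherwise, after a substitution $z\mapsto Az+B$, we have $u=x$. Then
\begin{equation}\label{sides}
v(c_++iy)\le t_+\quad\text{and}\quad v(c_-+iy)\ge t_-\qquad\text{for all }y .
\end{equation}
If not, the image under $g_k$ of a short horizontal segment would cross one of the half-lines for large $k$.

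Suppose that $|v'|/(1+|v|)$ is unbounded on some vertical strip, along points $x_j+iy_j$ with $x_j\to x_0$. Apply Theorem \ref{main} to the functions $v(z+iy_j)$ at $x_0$. We obtain in $\LL$ a map $(x_0,\alpha)$ with $\alpha$ affine and nonconstant.

In the remaining case, $\operatorname{sgn}(v)\log(1+|v|)$ is Lipschitz on every vertical strip. By \eqref{sides}, $v$ is then bounded on every vertical strip. The means $v_T$ of Lemma \ref{graph} are locally uniformly bounded, and
\[
\partial_yv_T(z)=\frac{v(z+iT)-v(z)}{T}\longrightarrow0\qquad(T\to\infty).
\]
A subsequence thus converges to a harmonic function of $x$ alone, that is, to an affine function $\alpha(x)$. Hence $(x,\alpha(x))\in\LL$.
\end{proof}

It remains to recognize limit lines geometrically. The perturbation below generalizes the explicit one used by Isaev in \cite{I2}.

\begin{proposition}\label{runge}
If $\omega$ has continuous boundary, every line $L\subset\overline\omega$ is a limit line.
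\end{proposition}

\begin{proof}
Take $L=\{w_2=0\}$, and let $p\in L\setminus\omega$. By the epigraph property, there is a vector $d$ such that $w+td\in\omega$ for all $w\in\overline\omega$ near $p$ and all small $t>0$. This vector is not parallel to $L$, since otherwise $p=(p-td)+td\in\omega$. So $\omega$ contains a small open half-disc centred at $p$, above or below $L$. It cannot contain both, because $\omega$ is the interior of $\overline\omega$.

The closed set $\{x:(x,0)\notin\omega\}$ is thus partitioned into two relatively open subsets $E_+$ and $E_-$, according to the side. Both are closed. Fix $R$. By compactness we can find $\delta>0$ and disjoint finite unions of closed intervals $I_\pm\subset[-R,R]$ such that $\omega$ contains
\[
I_+\times(0,\delta),\qquad I_-\times(-\delta,0),\qquad \bigl([-R,R]\setminus(I_+\cup I_-)\bigr)\times(-\delta,\delta).
\]
Runge's theorem gives a polynomial $P$ with $\pm\re P>0$ on $I_\pm+i[-R,R]$. For small $\epsilon>0$, the polynomial $\epsilon P$ has the required properties.
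\end{proof}

\begin{proof}[Proof of Theorems \ref{criterion} and \ref{lines} and of Corollary \ref{smooth}]
If a limit line meets $\omega$ at $(x_0,0)$, compose the maps $(\re z,\re P(z))$ with $z\mapsto x_0+Rz/2$ and let $R\to\infty$. This gives \eqref{nonhyp}. With Proposition \ref{runge}, it proves the necessity of the condition in all three statements.

Conversely, suppose that $T_\omega$ is not hyperbolic. If $\omega$ lies in a half-plane, Lemma \ref{half} gives a limit line meeting $\omega$. If not, then by connectedness every line meets $\omega$, and Proposition \ref{key} gives Theorem \ref{lines} and case (c) of Theorem \ref{criterion}. In case (b), either (c) holds, or the complement of $\omega$ lies in a half-plane and $\omega$ itself contains a line. The corollary follows from cases (a) and (b), since for a continuous boundary the components of the complement are path-connected.
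\end{proof}

\subsection{The condition of Jarnicki and Pflug}

Let $\omega$ lie in a half-plane bounded by a horizontal line. Property (J-P) says that there is no $a\in\omega$ for which one can find real-analytic functions $\gamma_k$ on $[-k,k]$, with graphs in $\omega$, such that $|\gamma_k-a_2|\le1/k$.

\begin{corollary}
Property (J-P) is necessary for the hyperbolicity of $T_\omega$ when $\omega$ has continuous boundary, but not in general.
\end{corollary}

\begin{proof}
If (J-P) fails at $a$, the horizontal line through $a$ lies in $\overline\omega$, and Corollary \ref{smooth} gives the first assertion. For the second, let $\Theta=\{0\}\cup\{\pm1/j:j\ge1\}$ and
\[
\omega=\{|w_2|<1\}\setminus\{(x,t(1+x^2)):0\le x\le1,\ t\in\Theta\}.
\]
This is a domain. The functions $t(1+x^2)$, with $t\notin\Theta$ small, show that (J-P) fails at $(2,0)$.

A limit line meeting $\omega$ must be of the form $\{w_2=c\}$ with $|c|<1$. It would give harmonic functions $v_k\to c$ on the square $[0,1]^2$ such that $v_k/(1+x^2)$ avoids $\Theta$. If $c\ne0$, this is impossible, since $\Theta$ has a point strictly between $c/2$ and $c$. If $c=0$, then $|v_k|/(1+x^2)$ lies between $1/(j_k+1)$ and $1/j_k$, with $j_k\to\infty$. Thus $\pm j_kv_k\to1+x^2$ uniformly, although $1+x^2$ is not harmonic. By Theorem \ref{criterion}, $T_\omega$ is hyperbolic.
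\end{proof}

\subsection{Entire maps whose range contains no line}

We now show that the hypothesis of Theorem \ref{lines} is optimal.

\begin{theorem}\label{sharp}
Let $X\subset\R^2$ be a set whose convex hull contains no line. There is a domain $\omega\subset\R^2\setminus X$ with smooth boundary such that $\overline\omega$ contains no line, and yet there is a nonconstant harmonic map $\C\to\omega$. In particular $T_\omega$ is neither Brody nor Kobayashi hyperbolic.
\end{theorem}

We modify one coordinate at a time, a device used by Alarc\'on and L\'opez \cite{AL} to construct proper harmonic maps. The tool is Arakelian's theorem, in the following form \cite{RR}. Let $E\subset\C$ be closed. Suppose that $\C\setminus E$ has no bounded component and that, for each closed disc $D$, the union of the bounded components of $\C\setminus(E\cup D)$ is bounded. Then every function continuous on $E$ and holomorphic in its interior is a uniform limit on $E$ of entire functions.

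This applies to $E=\C\setminus V$ when $V=\{R<v<R+1\}$ and $v$ is a nonconstant entire harmonic function. By the maximum principle, each point of $V$ lies on an unbounded arc along which $v$ is constant. So $V$ has no bounded component, and each bounded component of $V\setminus D$ is adjacent to an arc of $V\cap\partial D$. By analyticity there are finitely many such arcs, and each is adjacent to only one component.

\begin{proof}[Proof of Theorem \ref{sharp}]
In suitable affine coordinates, $X\subset\{w_1\le-2,\ w_2\le-2\}$. Hence
\[
X\subset D_0:=\{e^{w_1+1}+e^{w_2+1}\le1\}\subset\{w_1<-1,\ w_2<-1\}.
\]
For $j\ge1$, let $e_j=(1,0)$ if $j$ is odd and $e_j=(0,1)$ if $j$ is even. Let $D_j$ be the closed disc of centre $\lambda_je_j$ and radius $4\lambda_j/5$, where $\lambda_0=1$ and the numbers $\lambda_j\ge10\lambda_{j-1}$ are still to be chosen. The sets $D_j$, $j\ge0$, are disjoint and form a locally finite family. So $\omega=\R^2\setminus\bigcup_jD_j$ is a domain with smooth boundary.

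Any line $L$ makes an angle of at most $\pi/4$ with one of the axes. For infinitely many $j$, its distance to $\lambda_je_j$ is then at most $\lambda_j/\sqrt2+\operatorname{dist}(0,L)<4\lambda_j/5$. Thus $\overline\omega$ contains no line.

We construct the $\lambda_j$ together with entire harmonic maps $f_j$ such that
\[
\operatorname{dist}\bigl(f_j(\C),D_0\cup\dots\cup D_j\bigr)\ge\tfrac12+2^{-j-1},
\qquad |f_j-f_{j-1}|\le2^{-j-2}\ \text{ on }B_j .
\]
Start with $f_0=(x,0)$. Suppose that $f_{j-1}=(\re\Phi,v)$ is given, with $\Phi$ entire, and that $j$ is even; for odd $j$, exchange the coordinates. Choose $R$ so that $v<R$ on $B_j$ and $D_0\cup\dots\cup D_{j-1}\subset\{w_2\le R-1\}$. Then choose $\lambda_j$ so large that $D_j\subset\{w_2\ge R+2\}$. Note that $D_j\subset\{w_1\le\lambda_j\}$.

By Arakelian's theorem there is an entire function $\widetilde\Phi$ with
\[
|\widetilde\Phi-\Phi|\le2^{-j-2}\ \text{ on }\{v\le R\},\qquad
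|\widetilde\Phi-\lambda_j-2|\le1\ \text{ on }\{v\ge R+1\}.
\]
(If $v$ is constant, take $\widetilde\Phi=\Phi$.) Put $f_j=(\re\widetilde\Phi,v)$. Where $v\le R$, the distance from $f_j$ to the earlier sets has decreased by at most $2^{-j-2}$. Where $v\ge R$, that distance is at least $1$. The distance to $D_j$ is at least $1$ everywhere: use the second coordinate where $v\le R+1$, and the first where $v\ge R+1$. This completes the induction.

The $f_j$ converge to an entire harmonic map $f$ which stays at distance at least $1/2$ from every $D_j$. It is nonconstant, since $|f-f_0|\le1/4$ on $B_1$.
\end{proof}

\section{\bf Appendix on harmonic measure}

We use the following consequence of Beurling's projection theorem \cite[Chapter 3]{A}. Let $\phi$ be continuous and subharmonic on the disc $B_r$, with $0\le\phi\le1$. If $\phi$ vanishes somewhere on each circle $|z|=t$ with $\rho r\le t<r$, then
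\begin{equation}\label{beurling}
\phi(0)\le\frac4\pi\arctan\sqrt\rho\le\frac4\pi\sqrt\rho .
\end{equation}
Harmonic measure of regions bounded by level curves was applied to tubes by Huckleberry and Isaev \cite{HI}, who credit the idea to Nazarov, Poletsky and Kovalev. The next lemma is a general form of their argument for spirals.

\begin{lemma}\label{cap}
Let $Y\subset\R^2$ be path-connected, and let $w$ be an interior point of $\conv Y$. There are a compact set $Y'\subset Y$, an open neighbourhood $N$ of $w$ and a constant $C$ such that $|f'(0)|\le C/r$ for every harmonic map $f:B_r\to\R^2\setminus Y'$ with $f(0)\in N$.
\end{lemma}

\begin{proof}
Choose a convex polygon $\Pi$ containing $w$ in its interior, with consecutive vertices $p_1,\dots,p_s$ in $Y$; indices are taken modulo $s$. Join $p_1$ to $p_i$ by a path $\sigma_i$ in $Y$, and let $Y'$ be the union of these paths. The loops $\gamma_i=\sigma_i+[p_i,p_{i+1}]-\sigma_{i+1}$ add up to the cycle $\partial\Pi$.

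Let $\ell_i$ be an affine function vanishing on $[p_i,p_{i+1}]$ and positive inside $\Pi$. Choose $N\subset\Pi$ and $\delta,M>0$ so that, for all $i$, we have $\ell_i\ge\delta$ on $N$ and $\ell_i\le M$ on $\conv Y'$.

Let $f$ be as in the statement. Some loop $\gamma_i$ has nonzero index about $f(0)$. Let $\Omega$ be the component of $\{\ell_i\circ f>0\}$ containing $0$. The connected set $f(\Omega)$ misses $\gamma_i$, so the index is nonzero at each of its points. Therefore $f(\Omega)\subset\conv Y'$. The function $\phi$ equal to $\ell_i\circ f/M$ on $\Omega$ and to $0$ elsewhere is continuous and subharmonic. It satisfies $0\le\phi\le1$ and $\phi(0)\ge\delta/M$.

If $z_0\in B_r\cap\partial\Omega$, there are points $z$ arbitrarily near $z_0$ at which $\ell_i\circ f<0$. By the minimum principle, the component of $\{\ell_i\circ f<0\}$ containing $z$ meets every circle of radius $t\in[|z|,r)$. On it $\phi=0$, so \eqref{beurling} gives $|z_0|\ge\rho r$ with $\rho=(\pi\delta/4M)^2$. Hence $f$ maps $B_{\rho r}$ into the fixed compact set $\conv Y'$, and Cauchy's estimate finishes the proof.
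\end{proof}

\end{document}
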